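# Optimal estimation of large time-varying covariance matrices observed under noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional continuous martingale is driven by $r$ factors with time-varying loadings and by an idiosyncratic part. It is recorded at $n$ times under additive noise. We determine the minimax risk for estimating its integrated covariance matrix in spectral norm. The upper and lower bounds match up to absolute constants, without logarithms, for all $n$, all $d\ge 2r$ and all noise levels. For a fixed noise level, $\beta$-Hölder loadings, no idiosyncratic part and $rd\le n$, the rate is $\sqrt r\,n^{-1/4}+(rd/n)^{(2\beta+1)/(4\beta+4)}$. The second term is caused by the rotation of the factor space and is invisible in fixed dimension. The optimal estimator tracks the factor space and uses short windows inside it and long windows outside. Pre-averaging, realised kernels and multi-scale estimators cannot do better than $(rd/n)^{1/4}$, however they are tuned.

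## 1 Introduction

The spectral norm error of a covariance estimator controls the errors of all eigenvalues, of principal components and of portfolio variances. For i.i.d. Gaussian vectors it is governed by the effective rank rather than by the dimension (Koltchinskii and Lounici, 2017). Christensen, Nielsen and Podolskij (2023) and Koike (2023) obtain bounds of this type for directly observed Itô processes, up to logarithmic factors. High-frequency prices, however, carry microstructure noise. The noise fills all directions, even if the signal stays close to a small subspace. We ask how accurately a large covariance matrix can be estimated in this situation.

Consider the continuous-time factor model
$$X(t)=X(0)+\int_0^t\sigma(s)\,dB(s)+\int_0^t\gamma(s)\,dB'(s),\qquad t\in[0,1],\tag{1.1}$$
with independent Brownian motions $B$ in $\mathbb R^r$ and $B'$ in $\mathbb R^d$. The loadings $\sigma(t)\in\mathbb R^{d\times r}$ are normalised by $\|\sigma(t)\|\le1$ and are $\beta$-Hölder with constant $L$. The idiosyncratic coefficient $\gamma(t)\in\mathbb R^{d\times d}$ only satisfies $\|\gamma(t)\|^2\le\nu$. The data are
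$$Y_i=X(i/n)+\xi_i,\qquad \xi_i\sim N(0,\eta^2I_d)\text{ i.i.d.},\quad i=1,\dots,n,\tag{1.2}$$
and the target is
$$Q=\int_0^1\Sigma(t)\,dt,\qquad \Sigma=\sigma\sigma^\top+\gamma\gamma^\top .$$

For fixed $d$ the optimal rate is $n^{-1/4}$ (Gloter and Jacod, 2001). The standard procedures are multi-scale estimators (Zhang, 2006), pre-averaging (Christensen, Kinnebrock and Podolskij, 2010) and realised kernels (Barndorff-Nielsen et al., 2011). The efficiency bound is known for positive definite $\Sigma$ (Reiß, 2011; Bibinger et al., 2014).

For growing $d$, Tao, Wang and Zhou (2013) find the minimax rate when $Q$ is sparse. Factor models under noise are studied by Fan and Kim (2018), Kim, Liu and Wang (2018), Dai, Lu and Xiu (2019) and Chen, Mykland and Zhang (2020). These works build on entrywise error bounds and on factor eigenvalues of order $d$. To our knowledge the minimax rate has remained open when the dimension, the number of factors and the relative sizes of factors, idiosyncratic part and noise vary freely.

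We settle this problem. Put
$$\varepsilon=\eta n^{-1/2},\qquad \kappa=rd\,\varepsilon^2,$$
and define $v\ge0$ by
$$v^2=r\varepsilon+d\varepsilon\sqrt\nu+\kappa+L^{\frac1{\beta+1}}\kappa^{\frac{2\beta+1}{2\beta+2}}+\frac{r+d\nu}{n}.\tag{1.3}$$
Corollary 3.3 and Theorem 4.1 show that
$$\inf_{\widetilde Q}\ \sup_{(\sigma,\gamma)}\ \mathbb E\|\widetilde Q-Q\|^2\ \sim\ 1\wedge v^2\tag{1.4}$$
with absolute constants. The upper bound allows stochastic coefficients with leverage. The lower bound uses only deterministic ones.

The approach comes from the rank tests of Reiß and Winkelmann (2026), which extend Reiß and Winkelmann (2023) to noisy data in fixed dimension. They observe that the error of local sine statistics is multiplicative. Directions of small variance are therefore best examined at much lower frequencies than usual. The limit is set by the rotation of the eigenspaces, which under a spectral gap creates a spurious eigenvalue of order $h^{2\beta}$ on a block of length $h$. We turn this principle into an estimator, by examining the complement of an estimated factor space at low frequencies and the factor space itself at high frequencies. Our matrix martingale bound and our least favourable loadings also follow their pattern. Frequency weights that depend on the direction go back to Bibinger et al. (2014).

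Section 2 introduces the local statistics and a dimension-free bound for their errors. Section 3 constructs the estimator and bounds its risk. Section 4 contains the lower bounds, and Section 5 evaluates the rate in examples. The longer proofs are collected in the Appendix.

## 2 Basic results

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\sim b$ if also $b\lesssim a$. In particular, $C$ never depends on $n,d,r,\eta,\nu,\beta,L$. The spectral norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_{HS}$. For a random matrix we put $\|M\|_{L^\rho}=(\mathbb E\|M\|^\rho)^{1/\rho}$. Let $t_i=i/n$, and assume that $\eta\ge0$ is known.

**2.1 Definition.** Let $1\le r\le d$, $\beta\in[0,1]$, $L\in[0,2]$ and $\nu\in[0,1]$. The class $\mathcal C=\mathcal C(r,\beta,L,\nu)$ consists of all models (1.1), (1.2) with the following properties.

- For some filtration $(\mathcal F_t)$, the process $(B,B',W)$ is a standard Brownian motion in $\mathbb R^{r+2d}$, and $\xi_i=\eta\sqrt n\,(W(t_i)-W(t_{i-1}))$.
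- The coefficients are predictable and satisfy, for all $s\ne t$,
$$\|\sigma(t)\|\le1,\qquad \|\sigma(t)-\sigma(s)\|\le L|t-s|^\beta,\qquad\|\gamma(t)\|^2\le\nu .$$

Gaussian noise independent of $X$ can always be represented in this way. The case $L=0$ describes constant loadings. The case $\beta=0$, $L=2$ imposes no regularity at all.

Let $\phi$ be a function on $[0,1]$ with $\phi(0)=\phi(1)=0$. On $(t_{i-1},t_i]$ put $\bar\phi=\phi(t_{i-1})$ and $\dot\phi=n(\phi(t_i)-\phi(t_{i-1}))$. Summation by parts gives
$$S(\phi):=\sum_{i=2}^n\phi(t_{i-1})(Y_i-Y_{i-1})=\int_0^1\bar\phi\,dX-\varepsilon\int_0^1\dot\phi\,dW.\tag{2.1}$$
The associated local estimator and its error are
$$\widehat C(\phi)=S(\phi)S(\phi)^\top-\varepsilon^2\|\dot\phi\|_{L^2}^2I_d,\qquad D(\phi)=\widehat C(\phi)-\int_0^1\bar\phi^2\,\Sigma\,dt .\tag{2.2}$$
Thus $D(\phi)$ is the outer square of the stochastic integral (2.1) minus its quadratic variation.

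For a half-width $g\in n^{-1}\mathbb N$ and $k\in\mathbb Z$ we use the windows
$$\Phi_{g,k}(t)=\cos\Big(\frac{\pi(t-kg)}{2g}\Big)\mathbf 1(|t-kg|\le g).$$
They satisfy $\sum_k\Phi_{g,k}^2=1$ and $|\dot\Phi_{g,k}|\le\pi/(2g)$. If the support lies in $[0,1]$, then $\int\bar\Phi_{g,k}^2=g$. Windows whose indices have the same parity do not overlap.

A continuous vector martingale $U$ is said to have *size* $(a,p)$, where $p\ge1$, if $d\langle U\rangle_t=A(t)\,dt$ with $\|A(t)\|\le a$ and $\operatorname{trace}A(t)\le ap$ for all $t$. The next result bounds sums of errors of the form (2.2).

**2.2 Theorem.** *Let $U$ and $V$ have sizes $(a,p)$ and $(b,q)$. Let $J_k\subseteq[0,1]$ be non-overlapping deterministic intervals of length at most $g$, and let $\Delta_k$ denote the increment over $J_k$. Then*
$$\mathbb E\Big\|\sum_k\big(\Delta_kU\,\Delta_kV^\top-\Delta_k\langle U,V\rangle\big)\Big\|^2\lesssim ab\,\big(g(p+q)+g^2pq\big).$$

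*Proof.* See Appendix A.1. ∎

**2.3 Example.** Take a single half-width $g\ge\varepsilon$ and put
$$\varrho=\nu+\varepsilon^2/g^2\le 2.\tag{2.3}$$
Within each parity class, the factor part of $S(\Phi_{g,k})$ is the increment of a martingale of size $(1,r)$. The remaining part has size $(3\varrho,d)$. If $gr\le1$ and $gd\varrho\le1$, then Theorem 2.2 yields
$$\mathbb E\Big\|\sum_kD(\Phi_{g,k})\Big\|^2\lesssim gr+gd\nu+\frac{d\varepsilon^2}{g}.$$
The term $gr$ comes from the factor directions and calls for short windows. The term $d\varepsilon^2/g$ comes mostly from the other directions and calls for long ones. The best compromise leaves $\sqrt\kappa$, so we shall use two window lengths.

## 3 The estimator and its risk

Fix the short half-width $\ell=(\lfloor n\varepsilon\rfloor+1)/n$ and a long half-width $g\in n^{-1}\mathbb N$ with $g\ge\ell$. Put
$$m=8r,\qquad h=(4m+1)g,\qquad K=\lfloor1/g\rfloor,$$
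and assume $h\le1$. Write $S_k=S(\Phi_{g,k})$ for $1\le k<K$.

For $2m<k<K$ let $P_k$ be the orthogonal projection onto the span of $S_{k-2},S_{k-4},\dots,S_{k-2m}$, and let $P_k^\perp=I_d-P_k$. This is the randomised range finder of Halko, Martinsson and Tropp (2011), with the increments of $B$ acting as the random test matrix. The projection has rank at most $m$ and is known when the $k$th window begins.

On the range of $P_k$ we replace the long window by short ones:
$$\widehat Q_k=\widehat C(\Phi_{g,k})+P_k\Big(\sum_{l\in\mathbb Z}\widehat C(\Phi_{g,k}\Phi_{\ell,l})-\widehat C(\Phi_{g,k})\Big)P_k .$$
The windows near the two ends of $[0,1]$ cannot be used in this way. Their masses are
$$\omega_-=\sum_{k\le2m}\int_0^1\bar\Phi_{g,k}^2\le(2m+1)g,\qquad \omega_+=\sum_{k\ge K}\int_0^1\bar\Phi_{g,k}^2\le2g .$$
We shift these masses to the neighbouring windows and define
$$\widehat Q=\sum_{2m<k<K}w_k\widehat Q_k,\qquad w_k=1+\frac{\omega_-}{2mg}\mathbf 1(k\le4m)+\frac{\omega_+}g\mathbf 1(k=K-1)\le5.\tag{3.1}$$

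We first measure how much of the factor signal escapes the projection. No lower bound on the singular values of $\sigma$ is needed.

**3.1 Proposition.** *Let $\delta^2=L^2h^{2\beta}+d\varrho/r$, with $\varrho$ from (2.3). For $2m<k<K$ there is an $\mathcal F_{(k-1)g}$-measurable variable $\Lambda_k\le1$ such that*
$$\sup_{|t-kg|\le g}\|P_k^\perp\sigma(t)\|\le\Lambda_k,\qquad\|\Lambda_k\|_{L^{3r}}\le C_0\delta,$$
*where $C_0\ge1$ is an absolute constant.*

*Proof.* See Appendix A.2. ∎

**3.2 Theorem.** *If $g\ge\ell$, $h\le1$ and $gd\varrho\le1$, then uniformly over $\mathcal C$*
$$\mathbb E\|\widehat Q-Q\|^2\le C_1\Big(r\ell+\frac{d\varepsilon^2}g+gd\nu+L^2h^{2\beta+1}\Big)\tag{3.2}$$
*with an absolute constant $C_1$.*

*Proof.* See Appendix A.3. ∎

Compared with Example 2.3, the term $gr$ has been replaced by $r\ell+L^2h^{2\beta+1}$. It remains to choose $g$.

**3.3 Corollary.** *There is an absolute constant $c_0>0$ with the following property. If $v\le c_0$, let*
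$$g_*=\min\Big\{\frac\varepsilon{\sqrt\nu},\ \frac1r\Big(\frac\kappa{L^2}\Big)^{\frac1{2\beta+2}},\ \frac1{100r}\Big\},\qquad g=\ell+\frac{\lceil ng_*\rceil}n,$$
*where terms with a zero denominator are omitted and $g_*=0$ for $\varepsilon=0$. If $v>c_0$, use the estimator $\widehat Q=0$. Then*
$$\sup_{\mathcal C}\mathbb E\|\widehat Q-Q\|^2\lesssim1\wedge v^2 .$$

*Proof.* The case $v>c_0$ follows from $\|Q\|\le2$. Otherwise note that $g_*\le g\le g_*+\varepsilon+2/n$. Hence $h\le33rg\le0.33+66v^2\le1$ for small $c_0$. We have $r\ell\le v^2$ and $gd\nu\le d\varepsilon\sqrt\nu+d\nu(\varepsilon+2/n)\lesssim v^2$. Moreover,
$$L^2h^{2\beta+1}\lesssim L^2(rg_*)^{2\beta+1}+r(\varepsilon+1/n)\lesssim v^2 .$$
For $\varepsilon>0$,
$$\frac{d\varepsilon^2}g\le\frac{d\varepsilon^2}{g_*}=\max\Big\{d\varepsilon\sqrt\nu,\ L^{\frac1{\beta+1}}\kappa^{\frac{2\beta+1}{2\beta+2}},\ 100\kappa\Big\}\lesssim v^2 .$$
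In particular $gd\varrho\le1$ for small $c_0$, and Theorem 3.2 applies. ∎

The parameters $\beta$, $L$ and $\nu$ need not be known if a logarithm is accepted. We use the method of Lepski (1990). Write $\widehat Q^{g}$ for (3.1) and put
$$s(g)^2=r\ell+d\varepsilon^2/g,\qquad\mathcal G=\{2^j\ell:j\ge0\}\cap[4d\varepsilon^2,(33r)^{-1}].$$
For $\alpha\in(0,1)$ let $\tau^2=2C_1(1+\log_2n)/\alpha$. Let $\hat g$ be the largest $g\in\mathcal G$ such that $\|\widehat Q^g-\widehat Q^{g'}\|\le2\tau s(g')$ for all $g'\in\mathcal G$ with $g'\le g$.

**3.4 Corollary.** *If $v$ is below a suitable absolute constant, then for every model in $\mathcal C$ we have $\|\widehat Q^{\hat g}-Q\|\lesssim\tau v$ with probability at least $1-\alpha$.*

*Proof.* The function $s$ decreases, and $b(g)^2=gd\nu+L^2h^{2\beta+1}$ increases in $g$. Rounding the half-width of Corollary 3.3 down to a dyadic multiple of $\ell$ gives $\tilde g\in\mathcal G$ with $s(\tilde g)+b(\tilde g)\lesssim v$.

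Suppose first that some grid point satisfies $b\le s$, and let $g^\circ$ be the largest such point. For $g\le g^\circ$ we have $gd\varrho\le2s(g)^2\le1$. By (3.2), Markov's inequality and $|\mathcal G|\le1+\log_2n$, with probability at least $1-\alpha$ all these $g$ satisfy $\|\widehat Q^g-Q\|\le\tau s(g)$. On this event $\hat g\ge g^\circ$, and the error is at most $3\tau s(g^\circ)$. If $\tilde g\le g^\circ$, then $s(g^\circ)\le s(\tilde g)$. Otherwise $s(g^\circ)\le\sqrt2s(2g^\circ)\le\sqrt2b(2g^\circ)\le\sqrt2b(\tilde g)$. In both cases $s(g^\circ)\lesssim v$.

If no grid point satisfies $b\le s$, then $g^\circ=\min\mathcal G$ has $s(g^\circ)\le b(g^\circ)\le b(\tilde g)\lesssim v$. The claim follows from $\|\widehat Q^{\hat g}-\widehat Q^{g^\circ}\|\le2\tau s(g^\circ)$ and Markov's inequality for $\widehat Q^{g^\circ}$. ∎

## 4 Optimality of the rate

**4.1 Theorem.** *Let $d\ge2r$. Every estimator $\widetilde Q$ based on (1.2) satisfies*
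$$\sup_{\mathcal C}\mathbb E\|\widetilde Q-Q\|^2\gtrsim1\wedge v^2 .$$
*This remains true if the supremum is restricted to deterministic $\sigma$ and constant $\gamma$.*

*Proof.* See Appendix A.4. ∎

Together with Corollary 3.3 this proves (1.4). The two terms involving $\kappa$ persist even if the factors $B$ are observed without error. They express the difficulty of locating the factor space in $\mathbb R^d$.

**4.2 Remark.** The terms of (1.3) can be read as follows. In an eigenbasis of a constant $\Sigma$, the efficient variance of the entry $(j,j')$ is of order $\varepsilon\sqrt{\lambda_j\lambda_{j'}}(\sqrt{\lambda_j}+\sqrt{\lambda_{j'}})$ (Bibinger et al., 2014). Summing over one row suggests $r\varepsilon+d\varepsilon\sqrt\nu$. This calculation assigns no cost to directions of zero variance, so it misses the terms in $\kappa$.

Now let $h$ solve $L^2h^{2\beta+2}=\kappa$. Over time $h$ the loadings leak a total variance $rL^2h^{2\beta}$ out of any fixed factor space. Spread over $d$ directions, this acts like an idiosyncratic level $\nu=rL^2h^{2\beta}/d$, and $d\varepsilon\sqrt\nu$ becomes the fourth term of (1.3). For fixed $r,d,\eta,L$, the quantities $h$ and $h^{2\beta}$ have the orders of the block length and the detection rate that Reiß and Winkelmann (2026) obtain under a spectral gap.

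With deterministic tuning, the multi-scale, pre-averaging and realised kernel estimators all have the form
$$\widetilde Q=\sum_{i,j=1}^na_{ij}Y_iY_j^\top-cI_d,\qquad a_{ij},c\in\mathbb R.\tag{4.1}$$
No such estimator improves on the compromise of Example 2.3.

**4.3 Proposition.** *Let $d>r$, $X(0)=0$, $\sigma\equiv(I_r,0)^\top$ and $\gamma\equiv0$. Every estimator (4.1) satisfies $\mathbb E\|\widetilde Q-Q\|^2\gtrsim1\wedge\sqrt\kappa$.*

*Proof.* Symmetrising $\widetilde Q$ does not increase the error, so let $A=(a_{ij})$ be symmetric. Let $T=(t_i\wedge t_j)_{i,j\le n}$, with eigenvalues $\mu_j$. The $d$ coordinate series are independent and Gaussian. Their covariances are $T_l=T+\eta^2I_n$ for $l\le r$ and $T_l=\eta^2I_n$ for $l>r$.

We have $\mathbb E[\widetilde Q_{11}-\widetilde Q_{dd}]=\operatorname{trace}(AT)$, while $Q_{11}-Q_{dd}=1$. If $\operatorname{trace}(AT)<1/2$, the risk is at least $1/16$. Otherwise let $\alpha_j$ be the diagonal entries of $A$ in an eigenbasis of $T$, so that $\sum_j\alpha_j\mu_j\ge1/2$. The first row of the error gives
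$$\mathbb E\|\widetilde Q-Q\|^2\ge\sum_{l=1}^d\operatorname{Var}(\widetilde Q_{1l})\ge\sum_{l=1}^d\operatorname{trace}(AT_1AT_l)\ge\sum_j\alpha_j^2\mu_j(r\mu_j+d\eta^2).$$
By the Cauchy–Schwarz inequality and (A.4) below, the last sum is at least
$$\frac14\Big(\sum_j\frac{\mu_j}{r\mu_j+d\eta^2}\Big)^{-1}\ge\frac{\sqrt\kappa}{3\pi}.\qquad∎$$

## 5 Examples

**5.1 Example (exact factor structure).** Let $\nu=0$ and $\eta=L=1$, and let $r$ be fixed. For $d\le n$ the minimax rate is
$$n^{-1/4}\vee(d/n)^{\frac{2\beta+1}{4\beta+4}}.$$
Consistent estimation is possible exactly when $d=o(n)$. The fixed-dimensional rate $n^{-1/4}$ survives exactly when $d=O(n^{\beta/(2\beta+1)})$. In contrast, the estimators (4.1) lose this rate as soon as $d\to\infty$.

For $d\sim\sqrt n$ the rates are as follows.

| Setting | Rate |
|---|---|
| Constant loadings ($L=0$), minimax | $n^{-1/4}$ |
| $\beta=1/2$, minimax | $n^{-1/6}$ |
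| No regularity, minimax | $n^{-1/8}$ |
| Estimators (4.1), even for constant loadings | at best $n^{-1/8}$ |

**5.2 Example (weak factors).** Suppose that, before normalisation, $\|\sigma\|^2\le\lambda$ with $\lambda\in[1,d]$, $\|\gamma\|\le1$ and the noise variance is one. Let $r$ be fixed. Dividing the data by $\sqrt\lambda$ gives $\nu=1/\lambda$ and $\varepsilon=(n\lambda)^{-1/2}$. The second term of (1.3) then determines the rate, and the minimax error relative to $\lambda$ has order
$$1\wedge\sqrt{d/\lambda}\;n^{-1/4}.$$
For pervasive factors, $\lambda\sim d$, the familiar rate $n^{-1/4}$ is optimal and needs no logarithm. Weaker factors can be handled exactly when $\lambda\sqrt n/d\to\infty$.

**5.3 Remark.** For $\eta=0$ only the last term of (1.3) remains, which is the Koltchinskii–Lounici rate. Our results assume synchronous sampling, Gaussian noise of known level and a pathwise Hölder bound. Asynchronous data, other noise laws and sharp constants are not treated.

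## Appendix A: Further results and proofs

### A.1 Matrix martingale bounds

Reiß and Winkelmann (2026, Appendix A.2) subtract the quadratic variation of a matrix martingale inside an exponential, and then control it as the square of a lower-order object. Their exponential is the trace exponential of Bacry, Gaïffas and Muzy (2018), which costs a factor $\log d$. We keep this scheme but average over Gaussian directions instead, as in Catoni and Giulini (2017) and Zhivotovskiy (2024).

**A.1 Lemma.** *Let $U$ have size $(a,p)$ and let $F$ be a predictable vector process with $\int_0^1\|F\|^2dt<\infty$. Put $M=\int_0^1F\,dU^\top$ and $G=\int_0^1FF^\top dt$. Then for $\rho\ge2$*
$$\|M\|_{L^\rho}^2\le4a(p+\rho)\big(\|G\|_{L^\rho}+p^{-1}\|\operatorname{trace}G\|_{L^\rho}\big).$$

*Proof.* Write $d\langle U\rangle=A\,dt$ and $\Gamma=\|G\|+p^{-1}\operatorname{trace}G$. For $\theta>0$ and vectors $u,u'$ let
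$$\Psi(u,u')=\theta\,u^\top Mu'-\frac{\theta^2}2\int_0^1(u^\top F)^2\,u'^\top Au'\,dt .$$
The exponential supermartingale gives $\mathbb Ee^{\Psi(u,u')}\le1$.

Under $\pi$, let $u$ and $u'$ be independent and $N(0,p^{-1}I)$-distributed. Let $\pi_{x,y}$ be the shift of $\pi$ by unit vectors $x,y$. Its Kullback–Leibler divergence from $\pi$ equals $p$. Jensen's inequality shows that, pathwise and for all $x,y$,
$$\begin{aligned}\log\int e^\Psi d\pi&\ge\int\Psi\,d\pi_{x,y}-p\\&=\theta x^\top My-\frac{\theta^2}2\int_0^1\Big((x^\top F)^2+\frac{\|F\|^2}p\Big)\Big(y^\top Ay+\frac{\operatorname{trace}A}p\Big)dt-p\\&\ge\theta x^\top My-\theta^2a\Gamma-p .\end{aligned}$$
Take the supremum over $x,y$ and apply Fubini's theorem. Then $\zeta=\theta\|M\|-\theta^2a\Gamma-p$ satisfies $\mathbb Ee^\zeta\le1$, so $\|\zeta\vee0\|_{L^\rho}\le\rho$. Therefore
$$\|M\|_{L^\rho}\le\theta a\|\Gamma\|_{L^\rho}+(p+\rho)/\theta,$$
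and we optimise over $\theta$. ∎

*Proof of Theorem 2.2.* For $t\in J_k$ let $U^\circ(t)$ and $V^\circ(t)$ be the increments since the start of $J_k$, and let $e(t)\le g$ be the time remaining in $J_k$. Outside the intervals set all three to zero. By Itô's formula the matrix to be bounded equals
$$\int_0^1U^\circ dV^\top+\Big(\int_0^1V^\circ dU^\top\Big)^\top.\tag{A.1}$$
By symmetry it suffices to treat the second integral.

Put $G=\int_0^1V^\circ V^{\circ\top}dt$ and $x=\|G\|_{L^2}$. The Burkholder–Davis–Gundy inequality in Hilbert space gives $\|\operatorname{trace}G\|_{L^2}\lesssim gbq$. In particular $x<\infty$. Integration by parts on each $J_k$ yields
$$G=\int_0^1e\,d\langle V\rangle+N+N^\top,\qquad N=\int_0^1e\,V^\circ dV^\top .$$
The first term has norm at most $gb$. Since $\int e^2V^\circ V^{\circ\top}dt\le g^2G$, Lemma A.1 gives $\|N\|_{L^2}^2\lesssim g^2bq\,(x+gb)$. Hence
$$x\lesssim gb+g\sqrt{bq\,(x+gb)},\qquad\text{which implies}\qquad x\lesssim gb+g^2bq .$$
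A second application of Lemma A.1 shows
$$\Big\|\int_0^1V^\circ dU^\top\Big\|_{L^2}^2\lesssim a(px+gbq)\lesssim ab\,(gp+gq+g^2pq).\qquad∎$$

### A.2 Tracking the factor space

*Proof of Proposition 3.1.* Put $s=(k-2m-1)g$ and
$$\Lambda_k=1\wedge\big(\|P_k^\perp\sigma(s)\|+Lh^\beta\big).$$
This variable is $\mathcal F_{(k-1)g}$-measurable. It bounds $\|P_k^\perp\sigma(t)\|$ on the $k$th window because $t-s\le h$ there.

Decompose
$$(S_{k-2},\dots,S_{k-2m})=\sqrt g\,\sigma(s)N+E,$$
where the $j$th column of $N\in\mathbb R^{r\times m}$ is $g^{-1/2}\int\bar\Phi_{g,k-2j}\,dB$. The entries of $N$ are independent and standard normal. Since $P_k^\perp$ annihilates the left-hand side,
$$\|P_k^\perp\sigma(s)\|\le g^{-1/2}\|E\|\,\lambda_{\min}(NN^\top)^{-1/2}.\tag{A.2}$$

For an $r\times m$ standard Gaussian matrix with $2\le r\le m-4$, Halko, Martinsson and Tropp (2011, Proposition 10.4) give
$$\mathbb P\Big(\lambda_{\min}(NN^\top)^{-1/2}\ge\frac{e\sqrt m}{m-r+1}\,x\Big)\le x^{-(m-r+1)},\qquad x\ge1 .$$
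For $r=1$ we append an independent row, which can only decrease $\lambda_{\min}$. With $m=8r$ we obtain in all cases $\mathbb P(\lambda_{\min}(NN^\top)^{-1/2}\ge2x/\sqrt r)\le x^{-7r}$. Hence
$$\big\|\lambda_{\min}(NN^\top)^{-1/2}\big\|_{L^{6r}}\lesssim r^{-1/2}.$$

Next, $E^\top=\int F\,dU_1^\top+\int F\,dU_2^\top$. Here $F(t)$ is the $j$th unit vector of $\mathbb R^m$ on the support of $\Phi=\Phi_{g,k-2j}$, and on that support
$$dU_1=\bar\Phi\,(\sigma(t)-\sigma(s))\,dB,\qquad dU_2=\bar\Phi\,\gamma\,dB'-\varepsilon\dot\Phi\,dW .$$
All integrands vanish elsewhere. The sizes of $U_1$ and $U_2$ are $(L^2h^{2\beta},r)$ and $(3\varrho,d)$, and $\int FF^\top dt=2gI_m$. Lemma A.1 with $\rho=6r$ gives
$$\|E\|_{L^{6r}}^2\lesssim g\,(rL^2h^{2\beta}+d\varrho)=gr\delta^2 .$$
The Cauchy–Schwarz inequality in (A.2) completes the proof. ∎

### A.3 Proof of the upper bound

*Proof of Theorem 3.2.* Write $\Phi_k=\Phi_{g,k}$, $D_k=D(\Phi_k)$ and $w=\sum_kw_k\bar\Phi_k^2$. Sums over $k$ run over $2m<k<K$ unless stated otherwise. Since $\sum_l\Phi_{\ell,l}^2=1$,
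$$\widehat Q-Q=\int_0^1(w-1)\Sigma\,dt+\sum_{k,l}w_kP_kD(\Phi_k\Phi_{\ell,l})P_k+\sum_kw_k\big(P_k^\perp D_k+P_kD_kP_k^\perp\big).\tag{A.3}$$

*The bias.* We have $w-1=w_-+w_+$ with
$$w_-=\frac{\omega_-}{2mg}\sum_{2m<k\le4m}\bar\Phi_k^2-\sum_{k\le2m}\bar\Phi_k^2,\qquad w_+=\frac{\omega_+}g\bar\Phi_{K-1}^2-\sum_{k\ge K}\bar\Phi_k^2 .$$
On $[0,1]$ each of these functions is bounded by $2$, has integral zero and is supported in an interval of length at most $h$. On such an interval $\|\Sigma(t)-\Sigma(s)\|\le2Lh^\beta+\nu$. As $h\le1\wedge33dg$, the squared norm of the first term in (A.3) is
$$\lesssim h^2(L^2h^{2\beta}+\nu^2)\lesssim L^2h^{2\beta+1}+gd\nu .$$

*The short windows.* Split the second term into four sums according to the parities of $k$ and $l$. In each sum the supports do not overlap and have length at most $2\ell$. The matrix $P_k$ is known when such a support begins. Concatenating the integrands therefore exhibits the vectors $\sqrt{w_k}P_kS(\Phi_k\Phi_{\ell,l})$ as increments of one martingale.

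The function $\Phi_k\Phi_{\ell,l}$ has Lipschitz constant at most $\pi/\ell$, and $\varepsilon\le\ell$. So this martingale has size $(C,m)$. By Theorem 2.2 the mean squared norm is $\lesssim r\ell+(r\ell)^2\lesssim r\ell$.

*The long windows.* Note that $P_kD_kP_k^\perp=(P_k^\perp D_kP_k)^\top$, and split according to the parity of $k$. It then suffices to bound sums as in Theorem 2.2 with
$$\Delta_kV=P_k^\perp S_k,\qquad\Delta_kU=w_kS_k\quad\text{or}\quad\Delta_kU=w_kP_kS_k .$$
In both cases $U$ has size $(C,p)$ with $p=r+d\varrho$. The assumptions give $p\le3d$ and $gp\le2$.

The sum is linear in $V$. We write $V=V_1+V_2+V_3$, where on the $k$th window
$$\begin{aligned}dV_1&=P_k^\perp\big(\bar\Phi_k\gamma\,dB'-\varepsilon\dot\Phi_k\,dW\big),\\dV_2&=\mathbf 1(\Lambda_k\le2C_0\delta)\,\bar\Phi_kP_k^\perp\sigma\,dB,\\dV_3&=\mathbf 1(\Lambda_k>2C_0\delta)\,\bar\Phi_kP_k^\perp\sigma\,dB .\end{aligned}$$
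We show that each part contributes $\lesssim gr\delta^2$ to the mean squared norm. Recall that $d\varrho\le r\delta^2$.

The martingale $V_1$ has size $(3\varrho,d)$. By Theorem 2.2 its contribution is
$$\lesssim\varrho\,\big(g(p+d)+g^2pd\big)\lesssim gd\varrho\le gr\delta^2 .$$

The martingale $V_2$ has size $(b,r)$ with $b=1\wedge4C_0^2\delta^2$. Since $r\le p$ and $gr\le1$, its contribution is
$$\lesssim gbp\le g(br+d\varrho)\lesssim gr\delta^2 .$$

The martingale $V_3$ vanishes unless $2C_0\delta<1$, and in that case $p\le2r$. On the $k$th window the trace of its spot covariance is at most
$$\tau_k=r\Lambda_k^2\,\mathbf 1(\Lambda_k>2C_0\delta).$$
This variable is known at the start of the window. Proposition 3.1 gives $\mathbb E\tau_k\le4rC_0^2\delta^28^{-r}\lesssim\delta^2$. Now apply the Itô isometry to (A.1), conditioning on the start of each window. The mean squared Hilbert–Schmidt norm is
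$$\lesssim\sum_kg^2p\,\mathbb E\tau_k\lesssim gp\delta^2\lesssim gr\delta^2 .$$

Finally, $gr\delta^2\le L^2h^{2\beta+1}+gd\nu+d\varepsilon^2/g$. This proves (3.2). ∎

### A.4 Proof of the lower bound

We need three facts. First, the matrix $T=(t_i\wedge t_j)_{i,j\le n}$ has the eigenvalues
$$\mu_j=\frac1{4n}\sin^{-2}\Big(\frac{(2j-1)\pi}{4n+2}\Big)\le\frac{9n}{4j^2},\qquad j=1,\dots,n .$$
Comparison with an integral gives, for $a,b>0$,
$$\sum_{j=1}^n\frac{\mu_j}{a\mu_j+b\eta^2}\le\frac na\wedge\frac{3\pi}{4\varepsilon\sqrt{ab}}.\tag{A.4}$$

Second, we use the multivariate van Trees inequality (Gill and Levit, 1995) in the following form. Let the parameter $u$ have a prior density $\pi$ whose square root is Lipschitz with compact support. Put $J_\pi=4\int\nabla\sqrt\pi\,\nabla\sqrt\pi^{\top}$. If we observe $N(Au,V)$ with $V$ positive definite, then every estimator $Z$ of a linear form $c^\top u$ satisfies
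$$\mathbb E(Z-c^\top u)^2\ge c^\top\big(J_\pi+A^\top V^{-1}A\big)^{-1}c .\tag{A.5}$$

Third, the unit ball of the spectral norm carries a prior with little information.

**A.2 Lemma.** *For $s\ge q\ge1$ there is such a density $\pi$ on $\{U\in\mathbb R^{s\times q}:\|U\|\le1\}$ with $J_\pi\le320s\,I$.*

*Proof.* Let $\varphi$ be the density of a matrix with independent $N(0,\varsigma^2)$ entries, where $\varsigma^2=1/(64s)$. Under $\varphi$ we have $\mathbb E\|U\|\le\varsigma(\sqrt s+\sqrt q)\le1/4$. Let $\chi(x)=1\wedge(2-2x)_+$ and $\pi=\chi(\|U\|)^2\varphi/z$. Markov's inequality shows that the normalising constant satisfies $z\ge1/2$.

The spectral norm is $1$-Lipschitz with respect to $\|\cdot\|_{HS}$. Hence
$$\operatorname{trace}J_\pi\le16\int\Big(4+\frac{\|U\|_{HS}^2}{4\varsigma^4}\Big)\varphi=64+256s^2q\le320s\cdot sq .$$
The density is invariant under sign changes and permutations of rows and of columns. So $J_\pi$ is a multiple of the identity, and the claim follows. ∎

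*Proof of Theorem 4.1.* It suffices to bound the minimax risk from below by a constant times $1\wedge x$, for each summand $x$ of (1.3). Throughout, $X(0)=0$, and coordinates that are not mentioned have zero signal.

*Step 1: the terms without $\kappa$.* Let $s\ge1$ and $a\in(0,1]$. For $u\in\mathbb R^s$ with $\|u\|\le1$ consider
$$X_1=\tfrac12B_1,\qquad X_{1+i}=\tfrac12\big(u_iB_1+\sqrt a\,B_i''\big),\quad i=1,\dots,s,$$
with a Brownian motion $B''$ independent of $B_1$. This model belongs to $\mathcal C$ in two cases:

- $s=d-1$ and $a=\nu$, with $B''$ taken from $B'$;
- $s=r-1$ and $a=1$, with $B''=(B_2,\dots,B_r)$.

The first column of $Q$ contains $u/4$. Draw $u$ from the prior of Lemma A.2 with $q=1$, and reveal $y=(B_1(t_i))_{i\le n}$. Given $y$, the coordinate series are independent. Each carries the information $\mathcal I=y^\top(aT+4\eta^2I_n)^{-1}y$ about its own $u_i$. By (A.4),
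$$\mathbb E\,\mathcal I\lesssim(\varepsilon\sqrt a+a/n)^{-1}.$$
By (A.5) and Jensen's inequality, the Bayes risk is at least
$$\frac{s}{16\,(320s+\mathbb E\,\mathcal I)}\gtrsim1\wedge s\big(\varepsilon\sqrt a+a/n\big).$$
This covers the terms $d\varepsilon\sqrt\nu$ and $d\nu/n$. For $r\ge2$ it also covers $r\varepsilon$ and $r/n$.

For $r=1$ compare the constant variances $1/2$ and $(1+x)/2$ in the first coordinate, where $x\in(0,1]$. By (A.4) the Kullback–Leibler divergence is
$$\lesssim x^2\sum_j\Big(\frac{\mu_j}{\mu_j+2\eta^2}\Big)^2\lesssim\frac{x^2}{\varepsilon+1/n}.$$
Le Cam's two-point method, with $x^2$ a small multiple of $1\wedge(\varepsilon+1/n)$, gives the claim.

*Step 2: rotating loadings.* We may assume $\eta>0$. Let $s=d-r\ge d/2$, $K\in\mathbb N$ and $\delta\in(0,1]$. Let $f$ be either the tent function $f(x)=x\wedge(1-x)$ on $[0,1]$ or, for $K=1$, the constant one. Put $f_k(t)=f(Kt-k+1)$ on the $k$th of $K$ equal blocks of $[0,1]$, and $f_k=0$ elsewhere. Take $\gamma=0$ and
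$$\sigma(t)=\frac12\begin{pmatrix}I_r\\ \delta\sum_{k=1}^Kf_k(t)U_k\end{pmatrix},$$
where $U_1,\dots,U_K\in\mathbb R^{s\times r}$ are drawn independently from the prior of Lemma A.2. Then $\|\sigma(t)\|\le1$. For the tent function,
$$\|\sigma(t)-\sigma(t')\|\le\delta\,(1\wedge K|t-t'|)\le\delta K^\beta|t-t'|^\beta .$$
The lower left block of $Q$ equals $\frac{\delta}{4K}\big(\int_0^1f\big)\sum_kU_k$, and $\int_0^1f\ge1/4$. We claim that
$$\delta^2\le K^2\kappa\quad\text{implies that the Bayes risk is}\quad\gtrsim\delta^2/K.\tag{A.6}$$

Reveal the whole path of $B$. The first $r$ coordinate series are then uninformative. Each of the other $s$ series is a linear regression for the corresponding row of $(U_1,\dots,U_K)$. The noise variance is $\eta^2$, and the common design matrix is
$$A_{i,(k,j)}=\frac\delta2\int_0^{t_i}f_k\,dB_j .$$
Put $J=320d$ and $H=(JI_{rK}+\eta^{-2}A^\top A)^{-1}$. The squared spectral norm of an $s\times r$ matrix is at least $r^{-1}$ times its squared Hilbert–Schmidt norm. Applying (A.5) to each entry, conditionally on $B$, we bound the Bayes risk from below by
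$$\frac sr\Big(\frac\delta{16K}\Big)^2\,\mathbb E\sum_{j=1}^r\sum_{k,k'=1}^KH_{(k,j),(k',j)} .$$

Changing the sign of $dB$ on the $k$th block preserves the law of $B$. It changes the sign of the columns $(k,\cdot)$ of $A$, and hence of $H_{(k,j),(k',j)}$ for $k'\ne k$. These terms therefore have mean zero. The bound becomes
$$\frac sr\Big(\frac\delta{16K}\Big)^2\,\mathbb E\operatorname{trace}H.\tag{A.7}$$

It remains to count the large singular values of $A$. Add a zero row for $t_0=0$ and put $N=\lfloor rK/4\rfloor$. Divide the indices $0,\dots,n$ into at most $N+1$ consecutive groups of at most $\lfloor n/(N+1)\rfloor+1$ elements. Obtain $A_0$ by replacing each row with the first row of its group. The first group then has zero rows, so $\operatorname{rank}A_0\le N$.

The entries of $A-A_0$ are stochastic integrals from the start of a group to $t_i$. Each time point enters at most $n/(N+1)$ rows. Hence
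$$\mathbb E\|A-A_0\|_{HS}^2\le rK\cdot\frac{\delta^2}{4K}\cdot\frac n{N+1}\le\frac{\delta^2n}K .$$
At most $N+\|A-A_0\|_{HS}^2/(\eta^2J)$ singular values of $A$ exceed $\eta\sqrt J$. If $\delta^2\le K^2\kappa$, the expectation of this number is at most
$$\frac{rK}4+\frac{\delta^2}{K\varepsilon^2J}\le\frac{rK}4+\frac{rK}{320}\le\frac{rK}2 .$$
Every other singular value yields an eigenvalue of $H$ of size at least $1/(2J)$. Thus $\mathbb E\operatorname{trace}H\ge rK/(4J)$, and (A.7) gives (A.6).

*Step 3: choice of the parameters.* Take $K=1$, $f\equiv1$ and $\delta^2=1\wedge\kappa$. The loadings are constant, so the model lies in $\mathcal C$ for every $L$. By (A.6) the risk is $\gtrsim1\wedge\kappa$.

If $L^2\le\kappa$, the fourth term of (1.3) is at most $\kappa$, and we are done. Otherwise take the tent function and
$$K=\big\lceil(L^2/\kappa)^{\frac1{2\beta+2}}\big\rceil,\qquad\delta=\tfrac12LK^{-\beta}\le1 .$$
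The model lies in $\mathcal C$, and $\delta^2\le K^2\kappa$. Since $K\le2(L^2/\kappa)^{1/(2\beta+2)}$, (A.6) shows that the risk is
$$\gtrsim L^2K^{-2\beta-1}\gtrsim L^{\frac1{\beta+1}}\kappa^{\frac{2\beta+1}{2\beta+2}}.\qquad∎$$
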